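\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title{Denominators in skew-symmetrizable cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan, Marsh and Reiten studied when the denominators of the cluster variables in an acyclic cluster algebra are given by dimension vectors. With dimension vectors replaced by degrees of $F$-polynomials, the question makes sense for every skew-symmetrizable exchange matrix.

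We answer it for all matrices with a green-to-red sequence: equality holds in the coordinate of an initial variable if and only if that variable is a sink or a source in some seed. The conjecture of Buan, Marsh and Reiten is a special case. We also determine all skew-symmetrizable cluster algebras in which equality holds at every seed, and give an exact formula for the denominators when the $g$-vector fans are dense.
\end{abstract}

\maketitle

\section*{Introduction}

A cluster variable is a Laurent polynomial in the variables of any cluster \cite{FZ1}, and so has a denominator vector. If the initial quiver is acyclic, the denominator vector of a non-initial variable is the dimension vector of an exceptional module \cite{BMRT,CK}. Buan, Marsh and Reiten \cite{BMR2} examined the other seeds of such a cluster algebra. They showed that the same description can hold for all cluster variables only if the summands of the initial cluster-tilting object have trivial endomorphism rings. They proved the converse in tame type and conjectured it in general.

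The dimension vector in question is the $f$-vector, which lists the degrees of the $F$-polynomial \cite{FK,DWZ}. The underlying problem is therefore to decide when denominator vectors equal $f$-vectors. Fomin and Zelevinsky had expected that they always do \cite[Conjecture 7.17]{FZ3}. This is true in finite type and in rank two \cite{G}, and Yurikusa \cite{Y1} found all triangulated surfaces for which it is true. Exact formulas for the denominators are known for affine quivers \cite{BM} and for surfaces \cite{FST}.

Here we treat arbitrary skew-symmetrizable matrices, using no categorical or geometric model. Our main criterion applies whenever there is a green-to-red sequence, and it reduces the problem to a computation with one cluster variable for each index. Several other results, including the classification of the cluster algebras in which equality holds at all seeds, need no hypothesis on the matrix.

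The method is to attach two frozen variables to one initial variable and to set one of them equal to zero. This specialisation is closely related to the $g$-pairs of Cao and Li \cite{CL} and to Qin's freezing operators \cite{Q}. For the view of denominators as valuations, see \cite{CKQ}.

\section{Background and main results}

Let $B=(b_{jk})$ be a skew-symmetrizable $n\times n$ integer matrix, and fix positive integers $\kappa_j$ with $b_{jk}\kappa_k=-b_{kj}\kappa_j$. The diagram of $B$ has an arrow $j\to k$ of \emph{weight} $\sqrt{|b_{jk}b_{kj}|}$ whenever $b_{jk}>0$. We call $B$ \emph{mutation-acyclic} if some matrix in its mutation class has an acyclic diagram, and \emph{mutation-cyclic} otherwise.

Let $\A(B)$ be the coefficient-free cluster algebra with initial cluster $x_1,\dots,x_n$. The cluster of a seed $t$ is written $x_{1;t},\dots,x_{n;t}$. We follow the conventions of \cite{FZ3}. A cluster monomial $z$ has a $g$-vector $g(z)$ and an $F$-polynomial $\sum_m\lambda_my^m$, and we put $\supp z=\{m:\lambda_m\ne0\}$. Let $d_i(z)$ be the exponent of $x_i$ in the denominator of $z$, and let $f_i(z)$ be the degree of the $F$-polynomial in $y_i$.

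A frozen variable is specified by a row $\rho\in\Z^n$ appended to $B$. We write $\rho^t$ for this row at the seed $t$. If $\epsilon$ is the sign of $\rho_k$ and $[a]_+=\max(a,0)$, mutation at $k$ acts by
\begin{equation}\label{row}
\rho'_k=-\rho_k,\qquad \rho'_j=\rho_j+\rho_k[\epsilon b_{kj}]_+\quad(j\ne k).
\end{equation}
The cluster monomial corresponding to $z$ in the presence of frozen variables is called its \emph{lift}. The following facts hold for any choice of initial seed.

\begin{thm}\label{known}
Let $z$ be a cluster monomial.
\begin{itemize}
\item[(a)] \cite{FZ3,GHKK} We have $\lambda_m\ge0$ and $\lambda_0=1$. For frozen variables $v$ with rows $\rho(v)$, the lift of $z$ is
\begin{equation}\label{sep}
\sum_m\lambda_m\,\mathbf x^{g(z)+Bm}\prod_v v^{\rho(v)\cdot m-\min(\rho(v)\cdot\supp z)}.
\end{equation}
\item[(b)] \cite{NZ,GHKK} If $z=\prod_jx_{j;t}^{a_j}$, and $\bar g$ is its $g$-vector computed for $-B$, then the row $\rho=(\bar g_j/\kappa_j)_j$ satisfies $\rho^t=(a_j/\kappa_j)_j$.
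\item[(c)] \cite{CL} Cluster variables are determined by their $g$-vectors, and $d_i(z)\ge0$ for each cluster variable $z\ne x_i$. Up to relabelling, every seed containing $x_i$ is reached by mutations at indices other than $i$.
\end{itemize}
\end{thm}

Part (b) is the transformation rule \cite[Conjecture 7.12]{FZ3} for $-B$, extended to cluster monomials by sign-coherence.

Suppose for a moment that $B$ comes from a quiver mutation equivalent to an acyclic quiver, and let $\C$ be the cluster category over an algebraically closed field $K$. Let $T=\amalg_iT_i$ be the cluster-tilting object such that $x_i$ corresponds to $\tau T_i$. If the cluster variable $z$ corresponds to $M$, then $f_i(z)=\dim\Hom_\C(T_i,M)$ by \cite{FK}. The positivity condition on numerators in \cite{BMR2} follows from Theorem \ref{known}(a). Thus a non-initial variable $z$ has a $T$-denominator in the sense of that paper exactly when $d_i(z)=f_i(z)$ for all $i$.

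\begin{thm}\cite[1.5, 1.6]{BMR2}
If $T$ has no regular summand, then all cluster variables have $T$-denominators. If all cluster variables have $T$-denominators, then $\End_\C(T_i)\simeq K$ for all $i$, and the converse of this holds in tame type.
\end{thm}

We return to general $B$. A \emph{green-to-red sequence} is a sequence of mutations after which the $C$-matrix has no positive entry. Acyclic matrices have one, and the existence of one is invariant under mutation \cite{M,BHIT}. If there is such a sequence, then there is a cluster variable $w_i$ with $g$-vector $-e_i$; see Lemma \ref{test}. Our main result is as follows.

\begin{thm}\label{main}
Let $B$ be a skew-symmetrizable matrix with a green-to-red sequence, and fix $i$. The following are equivalent:
\begin{itemize}
\item[(a)] $d_i(z)=f_i(z)$ for every cluster variable $z\ne x_i$.
\item[(b)] $d_i(w_i)=f_i(w_i)$.
\item[(c)] $f_i(w_i)=1$.
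\item[(d)] The variable $x_i$ is a sink or a source in some seed containing it.
\end{itemize}
Whether or not these hold, $d_i(z)\le f_i(z)\le f_i(w_i)\,d_i(z)$ for all $z\neq x_i$. Moreover, (d) implies (a) for every skew-symmetrizable matrix.
\end{thm}

This gives the conjecture of \cite{BMR2}, one summand at a time.

\begin{cor}\label{bmr}
In the cluster category setting above, $d_i(z)=f_i(z)$ for all $z\ne x_i$ if and only if $\End_\C(T_i)\simeq K$. In particular, all cluster variables have $T$-denominators if and only if $\End_\C(T_i)\simeq K$ for all $i$.
\end{cor}

For individual cluster variables we need a third number.

\begin{defin}
Let $r_i(z)$ be the maximum of $-g_i^t(z)$ over the seeds $t$ containing $x_i$, where $g_i^t(z)$ is the $x_i$-coordinate of the $g$-vector of $z$ with respect to $t$.
\end{defin}

\begin{thm}\label{single}
For every skew-symmetrizable $B$ and every cluster variable $z$ we have $r_i(z)\le d_i(z)\le f_i(z)$. Furthermore, $d_i(z)=f_i(z)$ if and only if $r_i(z)=f_i(z)$.
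\end{thm}

For quivers, the inequality $d_i\le f_i$ is \cite[Corollary 5.5]{DWZ}. The last three results are proved in Section \ref{s:cond}.

Where $f_i$ fails to give the denominator, $r_i$ may give it instead. Call $B$ \emph{$g$-dense} if, for both $B$ and $-B$, the cones spanned by the $g$-vectors of clusters have dense union in $\mathbb R^n$.

\begin{thm}\label{exact}
\begin{itemize}
\item[(a)] Suppose that $B$ has a green-to-red sequence. Then $d_i(z)=r_i(z)$ for all cluster variables $z$ if and only if $d_i(w_i)=1$.
\item[(b)] If the matrix $B'$ obtained by deleting the index $i$ is $g$-dense, then $d_i(z)=r_i(z)$ for all cluster variables $z$.
\item[(c)] If $B$ is connected, $n\ge4$, and $d_i=r_i$ for all $i$ and all initial seeds, then $B$ is mutation-finite.
\end{itemize}
\end{thm}

Being $g$-dense passes to principal submatrices, by the enough $g$-pairs property \cite{CL}. So (b) gives all denominators, at all seeds, in affine type \cite{Y2}, for surfaces and orbifolds with boundary \cite{Y3}, and for the quivers of types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ \cite{PY}.

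Finally, we extend \cite[Corollary 1.7]{BMR2}, and its analogue for surfaces in \cite{Y1}, to all exchange matrices.

\begin{thm}\label{class}
Let $B$ be connected and skew-symmetrizable. The denominator vector and the $f$-vector of each non-initial cluster variable agree, for every choice of initial seed, if and only if $\A(B)$ is of finite type, or $n=2$, or $n=3$ and $B$ is mutation-cyclic.
\end{thm}

The proofs of Theorems \ref{exact} and \ref{class} are finished in Section \ref{s:three}. In the last case of Theorem \ref{class} no seed has a sink or a source, so the hypothesis of Theorem \ref{main} cannot be dropped. For a single seed without a green-to-red sequence we have Theorem \ref{single} and the sufficient condition (d), but we do not obtain a finite test.

\section{Specialising frozen variables}

In this section we study what happens to cluster variables when frozen variables are set to zero. By \eqref{sep}, the lift of a cluster variable is a Laurent polynomial in each lifted cluster, whose coefficients are polynomials in the frozen variables over $\Z_{\ge0}$. It is not divisible by any frozen variable.

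Let $\varphi$ be the specialisation of all frozen variables to $0$, and suppose that $\varphi$ kills no lifted cluster variable. This holds if there is only one frozen variable. It also holds for principal coefficients, where the lift of $z$ is sent to $\mathbf x^{g(z)}$. We may then apply $\varphi$ to Laurent expansions in any cluster. In particular the image of a cluster generates $\mathbb Q(x_1,\dots,x_n)$, and so is algebraically independent.

The argument for the first lemma is taken from \cite[Section 3]{CL}.

\begin{lem}\label{dom}
Let $U$ be a lifted cluster monomial, and let $H$ be a product of lifted cluster variables with $\varphi(H)=\varphi(U)$. Then $H-U$ is zero or subtraction-free. Hence the degree of $U$ in a frozen variable, and the order of its pole along $x_i=0$, are at most those of $H$.
\end{lem}

\begin{proof}
Expand $H$ in a cluster in which $U$ is a monomial, and apply $\varphi$. By algebraic independence, the coefficient of $U$ has constant term $1$. So $H-U$ has non-negative coefficients in this cluster. The degree, or pole order, of a sum of subtraction-free expressions is the maximum of those of its terms.
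\end{proof}

The next identity is a form of the tropical duality of \cite{NZ}.

\begin{lem}\label{dual}
Take a single frozen variable with row $\rho$, and let $\xi_{j;t}$ be the image under $\varphi$ of the lift of $x_{j;t}$. Then $\prod_j\xi_{j;t}^{\kappa_j\rho^t_j}$ does not depend on $t$.
\end{lem}

\begin{proof}
Consider mutation at $k$, and omit $t$ from the notation. If $\rho_k=0$, no factor changes. Otherwise let $\epsilon$ be the sign of $\rho_k$. The exchange relation specialises to $\xi_k\xi'_k=\prod_j\xi_j^{[-\epsilon b_{jk}]_+}$. Now use \eqref{row} and $\kappa_j[\epsilon b_{kj}]_+=\kappa_k[-\epsilon b_{jk}]_+$.
\end{proof}

From now on we fix $i$ and write $x,d,f,r$ for $x_i,d_i,f_i,r_i$. An \emph{$x$-seed} is a seed reached by mutations at indices other than $i$. Let $\nu$ denote the order of the pole along $x=0$, so that $d(z)=\nu(z)$. In an $x$-seed, $x$ occurs in at most one monomial of each exchange relation. By induction, $\nu$ vanishes on all variables of an $x$-seed other than $x$.

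Take a frozen variable $p$ with row $e_i$. This row is the same at all $x$-seeds, and the lifts of their variables do not involve $p$. Let $z_0$ be the value at $p=0$ of the lift of $z$. Then
\begin{equation}\label{bottom}
z_0=\sum_{m_i=0}\lambda_m\,\mathbf x^{g(z)+Bm},
\end{equation}
and the same formula holds with any $x$-seed in place of the initial seed.

The following is a version of \cite[Theorem 5.11]{Q} and of the enough $g$-pairs property. We include a direct proof.

\begin{prop}\label{freeze}
For every seed $t$ there is an $x$-seed $t'$ such that the elements $\xi_j=(x_{j;t})_0$ form a basis of the group of Laurent monomials in the cluster of $t'$. If $z$ is a variable of $t$, then $z_0=x^{-r(z)}u$, where $u$ is a monomial with non-negative exponents in the variables of $t'$ other than $x$.
\end{prop}

\begin{proof}
We use the following observation repeatedly. Let $R$ be a Laurent polynomial ring over $\Z$, let $Q\in R$ be a sum of two Laurent monomials, let $\xi$ be an indeterminate and put $\xi'=Q/\xi$. If $h\in R$ and $a>0$, then $h\xi^{-a}\in R[\xi'^{\pm1}]$ only if $Q^a$ divides $h$. This never happens when $h$ is a Laurent monomial, as $Q$ is not a unit.

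Every $z_0$ is a Laurent polynomial in the cluster of every $x$-seed. Suppose that it is a Laurent monomial in the cluster of $t'$. Applying the observation to the mutations of $t'$ at indices other than $i$, we get $z_0=x^{-s}u$ with $u$ as in the statement. Formula \eqref{bottom} shows that $-g_i^{t''}(z)\le\nu(z_0)=s$ for each $x$-seed $t''$, with equality for $t''=t'$. So $s=r(z)$, and the second assertion follows from the first.

The first assertion is clear for the initial seed. Assume it for $t$, and consider $\mu_k(t)$. Let $u_1,\dots,u_n$ be the cluster of $t'$, with $u_i=x$, and let $\rho$ be the row of $p$. If $\rho^t_k\ne0$, then $\xi_k\xi_k'$ is a monomial in the other $\xi_j$, and we can keep $t'$.

Suppose that $\rho^t_k=0$. Then $\xi_k\xi'_k=Q$ is a sum of two monomials in the other $\xi_j$. For a Laurent monomial $h$, let $\alpha(h)$ be the exponent of $\xi_k$ in $h$. Each $u_l=(u_l)_0$ is a Laurent polynomial in the specialised cluster of $\mu_k(t)$, so $\alpha(u_l)\ge0$. Lemma \ref{dual} gives $x^{\kappa_i}=\prod_j\xi_j^{\kappa_j\rho^t_j}$, so $\alpha(x)=0$.

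For $j\ne k$ we have $\alpha(\xi_j)=0$, and $\xi_j$ has non-negative exponents at all $u_l\ne x$. Hence $\xi_j$ involves no $u_l$ with $\alpha(u_l)>0$. These $\xi_j$ generate $\ker\alpha$, which has rank $n-1$. So there is exactly one such $l$. We have $l\ne i$ and $\alpha(u_l)=1$, and the remaining $u_j$ generate $\ker\alpha$.

Let $R$ be the group ring of $\ker\alpha$, and write $u_lu'_l=P\in R$ for the exchange relation in $t'$. We have $\xi_k/u_l\in\ker\alpha$, $\xi'_k\in R[u_l'^{\pm1}]$ and $u'_l\in R[\xi_k'^{\pm1}]$. By the observation, $P$ and $Q$ divide each other in $R$. As their coefficients are positive, $Q/P\in\ker\alpha$. Therefore $\xi'_k/u'_l\in\ker\alpha$, and $\mu_l(t')$ is the required $x$-seed.
\end{proof}

\begin{lem}\label{test}
If $B$ has a green-to-red sequence, then there is a cluster variable $w$ with $w_0=1/x$. It has $g$-vector $-e_i$, and $r(w)=1$.
\end{lem}

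\begin{proof}
The row $\rho^t$ of $p$ is the $i$th row of the $C$-matrix. At the end of the sequence, Lemma \ref{dual} therefore reads $x^{\kappa_i}\prod_j\xi_j^{\kappa_j|\rho_j^t|}=1$. By the non-negativity in Proposition \ref{freeze}, each $\xi_j$ with $\rho^t_j\ne0$ is a power of $x$. Since the $\xi_j$ form a basis, there is exactly one such $j$, and $\xi_j=1/x$. The remaining claims follow from \eqref{bottom} and Proposition \ref{freeze}.
\end{proof}

\section{Conditions on an initial cluster variable}\label{s:cond}

We now compare $d$, $f$ and $r$. Add a second frozen variable $q$, with row $-e_i$. By \eqref{sep}, the lift of a cluster variable $z$ is
\[
Z=\sum_m\lambda_m\,p^{m_i}q^{f(z)-m_i}\,\mathbf x^{g(z)+Bm}.
\]
It is homogeneous of degree $f(z)$ in $p$ and $q$, and $\nu(Z)=d(z)$. We have $Z|_{p=0}=q^{f(z)}z_0$, and we define $z_\infty$ by $Z|_{q=0}=p^{f(z)}z_\infty$.

Negating the extended exchange matrix changes no exchange relation, and it interchanges the rows of $p$ and $q$. So passing from $B$ to $-B$ preserves $d$ and $f$, and interchanges $z_0$ and $z_\infty$.

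\begin{proof}[Proof of Theorem \ref{single}]
Take any $x$-seed, and write its exchange relation at $i$ as $xX'=P$, where $P=pM_++qM_-$ and $M_\pm=\prod_jx_j^{[\pm b_{ji}]_+}$. Expanding $Z$ in the mutated cluster gives
\begin{equation}\label{expand}
Z=\sum_{a\in\Z}Z_a\,(P/x)^a,
\end{equation}
where $Z_a$ is a polynomial in $p,q$ whose coefficients do not involve $x$. Since $P$ has degree $1$ in $p,q$, each $Z_a$ is homogeneous of degree $f(z)-a$. Hence
\[
d(z)=\max\{a:Z_a\ne0\}\le f(z).
\]
Setting $p=0$ and using Proposition \ref{freeze}, we also get
\[
r(z)=\nu(z_0)=\max\{a:Z_a|_{p=0}\ne0\}\le d(z).
\]
The coefficient $Z_{f(z)}$ has degree $0$, so it is unchanged by setting $p=0$. Thus $d(z)=f(z)$ and $r(z)=f(z)$ are both equivalent to $Z_{f(z)}\ne0$.
\end{proof}

\begin{prop}\label{bound}
Let $w$ be a cluster variable with $w_0=1/x$. For every cluster variable $z\ne x$ we have $r(z)\ge0$ and
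\[
d(z)\le d(w)\,r(z),\qquad f(z)\le f(w)\,r(z).
\]
\end{prop}

\begin{proof}
We use only the frozen variable $p$. Write $z_0=x^{-r(z)}u$ as in Proposition \ref{freeze}. If $r(z)<0$, then Lemma \ref{dom} with $H=x^{-r(z)}u$ gives $f(z)=0$. Then $z=z_0$ and $d(z)=r(z)<0$, contrary to Theorem \ref{known}(c). So $r(z)\ge0$. Now apply Lemma \ref{dom} with $H$ the product of the lifts of $u$ and $w^{r(z)}$, noting that $d(u)=f(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $w=w_i$, so that $w_0=1/x$ and $r(w)=1$. The inequalities follow from Theorem \ref{single} and Proposition \ref{bound}. Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{single}.

Assume (c). Then $d(w)=1$. By Theorem \ref{single} and Proposition \ref{freeze}, applied to $-B$, there is an $x$-seed $t$ with $w_\infty=u/x$, where $u$ is a monomial in the variables of $t$ other than $x$. The lift of $w$ is then $(q+pu)/x$. Comparing with \eqref{expand} in the seed $t$ gives
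\[
q+pu=Z_1(pM_++qM_-),
\]
with $Z_1$ independent of $p$ and $q$. Hence $M_+=uM_-$. The monomials $M_+$ and $M_-$ are coprime, so $M_-=1$. Thus $x$ is a sink in $t$, and (d) holds.

Finally let $B$ be arbitrary and assume (d). Replacing $B$ by $-B$ if necessary, we may suppose that $x$ is a sink in some $x$-seed. Let $w$ now be the variable obtained by mutating $x$ in that seed. Its lift is $(pM_++q)/x$, so $w_0=1/x$ and $f(w)=1$. Proposition \ref{bound} and Theorem \ref{single} give $f(z)\le r(z)\le d(z)\le f(z)$ for all $z\ne x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bmr}]
The two exchange monomials correspond to the middle terms of the two exchange triangles \cite{BMR1}. So (d) says that $\tau T_i=T_i[1]$ is an end term of an exchange triangle with zero middle term. By \cite[7.5]{BMRRT}, two exceptional indecomposable objects form an exchange pair if and only if the space $\Ext^1_\C$ between them is one-dimensional. In that case the non-split triangles between them are the exchange triangles.

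If $\End_\C(T_i)\simeq K$, then $\Ext^1_\C(T_i[1],T_i)\simeq K$, so $T_i\to0\to T_i[1]\to$ is an exchange triangle. Conversely, an exchange triangle $N\to0\to N[1]\to$ forces $\End_\C(N)\simeq\Ext^1_\C(N[1],N)\simeq K$, and under (d) there is one with $N$ a shift of $T_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(a)]
The condition is necessary because $r(w_i)=1$. It is sufficient by Proposition \ref{bound} and Theorem \ref{single}, together with $d(x)=r(x)=-1$.
\end{proof}

\section{The $g$-dense case}

In this section we prove Theorem \ref{exact}(b). Let $\delta$ be the $i$th row of $B$. By \eqref{sep} and \eqref{bottom}, $d(z)=r(z)$ if and only if the minimum of $\delta\cdot m$ on $\supp z$ is attained at a point with $m_i=0$. We approximate $\delta$ by rows which have this property. Such minima are the tropical $F$-polynomials studied in \cite{F,Cao}.

Let $t$ be an $x$-seed and let $u=\prod_{j\ne i}x_{j;t}^{a_j}$, where each $a_j\ge0$ is divisible by $\kappa_1\cdots\kappa_n$. Let $\bar g$ be the $g$-vector of $u$ for $-B$, and put $\rho=(\bar g_j/\kappa_j)_j$. By Theorem \ref{known}(b), $\rho^t=(a_j/\kappa_j)_j$, where $a_i=0$. The numbers $\bar g_j$ and $f_j(u)$, for $j\ne i$, are those of the corresponding cluster monomial for $-B'$. For a row $\sigma$, put $\|\sigma\|=\max_{j\ne i}|\sigma_j|$.

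\begin{lem}\label{face}
For every cluster variable $z$, the minimum of $\rho\cdot m$ on $\supp z$ is attained at a point with $m_i=0$.
\end{lem}

\begin{proof}
Take frozen variables $p$ and $v$ with rows $e_i$ and $\rho$. Both rows are non-negative at $t$. So in the expansion \eqref{sep} at $t$ of the lift of $z$, the term with $m=0$ has no factor $p$ or $v$. The lifted variables of $t$ do not involve $p$ and are not divisible by $v$. By positivity, the lift of $z$ does not vanish at $p=v=0$. Now read this off from \eqref{sep} at the initial seed.
\end{proof}

\begin{lem}\label{small}
If $B'$ is $g$-dense, there is a constant $c$, independent of $t$ and $u$, such that $0\le\rho_i\le c\,\|\rho\|\,\|\delta-\rho/N\|$ for all $N>0$.
\end{lem}

\begin{proof}
Take a frozen variable with row $\rho$. By Lemma \ref{dual}, the lift of $u$ specialises to $\prod_jx_j^{\kappa_j\rho_j}$. Hence a point $m'$ minimising $\rho\cdot m$ on $\supp u$ satisfies $g_i(u)+\delta\cdot m'=\kappa_i\rho_i$. Since $\nu(u)=0$, the minimum of $g_i(u)+\delta\cdot m$ on $\supp u$ is $0$, attained at $m''$, say. We have $m'_i=m''_i=0$ and $\rho\cdot(m'-m'')\le0$. Therefore
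\[
0\le\kappa_i\rho_i=\delta\cdot(m'-m'')\le(\delta-\rho/N)\cdot(m'-m'')\le\|\delta-\rho/N\|\sum_{j\ne i}f_j(u).
\]

It remains to bound $f_j(u)$ by a constant multiple of $\|\rho\|$. Work with principal coefficients for $-B'$. By density there is a cluster monomial $h$ whose $g$-vector has only negative entries. Put $L=\|\bar g\|$. The product of $h^L$ with a suitable monomial in the initial variables has the same $g$-vector as $u$. Lemma \ref{dom} then gives $f_j(u)\le Lf_j(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(b)]
By density there is a sequence of monomials $u$ as above, and of numbers $N>0$, along which $\|\delta-\rho/N\|\to0$. Then $\|\rho\|/N$ is bounded, so $\rho_i/N\to0=\delta_i$ by Lemma \ref{small}. Hence $\rho/N\to\delta$. Since $\supp z$ is finite, the conclusion of Lemma \ref{face} passes to the limit.
\end{proof}

\section{Rank three and the classification}\label{s:three}

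In this section we analyse rank three and deduce the remaining results. As in \cite{FZ2}, we replace $B$ by the real skew-symmetric matrix $(b_{jk}\sqrt{\kappa_k/\kappa_j})$, whose positive entries are the weights. We replace a row $\rho$ by $(\rho_j\sqrt{\kappa_j/\kappa_i})_j$. These rescalings commute with mutation. Until Lemma \ref{four} we assume $n=3$. The first lemma is well known; see \cite{BBH} for quivers.

\begin{lem}\label{heavy}
If $B$ is mutation-cyclic, then all its weights are at least $2$. If one weight exceeds $2$, then some mutation equivalent matrix has all weights greater than $2$.
\end{lem}

\begin{proof}
Mutate alternately at the two ends of an arrow of weight $c$. The other two weights run through the consecutive pairs of a sequence $(a_s)_{s\in\Z}$ of positive numbers with $a_{s-1}+a_{s+1}=ca_s$. If $c<2$, the sequence is strictly concave, which is impossible. If $c>2$, it is strictly convex, so it tends to infinity in at least one direction.
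\end{proof}

\begin{prop}\label{cyclic}
If $B$ is mutation-cyclic, then $d(z)=f(z)$ for all cluster variables $z\ne x$.
\end{prop}

\begin{proof}
Both numbers vanish on the other variables of $x$-seeds. So consider a mutation sequence which starts with $i$ at an $x$-seed, and in which consecutive indices differ. At any later stage, let $k$ be the last index used, and label the triangle $k\to j\to l\to k$. We claim that the rows of $p$ and of $q$ both have the form
\begin{equation}\label{cone}
(\rho_k,\rho_j,\rho_l)=(\gamma,-\alpha,\beta),\qquad\alpha,\beta\ge0,\quad-\beta\le\gamma\le\alpha.
\end{equation}
Below, $s$ and $s'$ denote weights, so they are at least $2$. After the first mutation the two rows are $(-1,0,s)$ and $(1,-s',0)$, as required. Assume \eqref{cone}. Mutation at $j$ gives the triangle $j\to k\to l\to j$, with entries $(\alpha,-(s\alpha-\gamma),\beta)$ in this order, and $s\alpha-\gamma\ge\alpha$. Mutation at $l$ gives the triangle $l\to j\to k\to l$, with entries $(-\beta,-\alpha,\gamma+s'\beta)$, and $\gamma+s'\beta\ge\beta$. This proves the claim.

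Consequently, in every exchange relation after the first, one of the two monomials has no factor $p$ or $q$. Write the coefficient-free relation as $zz'=u+u'$. Comparing degrees in $p,q$ gives $f(z)+f(z')=\max(f(u),f(u'))$. The function $d=\nu$ obeys the same recursion. The two functions agree on the cluster obtained by the first mutation, and hence on all later ones.
\end{proof}

For an oriented triangle with weights $a,b$ at the vertex $i$ and third weight $c$, put $\Delta_i=abc-a^2-b^2$.

\begin{lem}\label{delta}
Suppose that the diagram of $B$ is an oriented triangle and that $B$ is mutation-acyclic. If $\Delta_i\ge0$, then $d_i(w_i)\ne f_i(w_i)$. If $\Delta_i>0$, then also $d_i(w_i)\ne r_i(w_i)$.
\end{lem}

\begin{proof}
Let $\Delta_i\ge0$. Mutation at the vertex joined to $i$ with weight $a$ replaces $b$ by $ac-b\ge a^2/b>0$. The result is an oriented triangle with the same $\Delta_i$. The same holds for the third vertex. So $x_i$ is never a sink or a source, and Theorem \ref{main} gives the first claim.

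For the second, we note a general fact. Suppose that $m\in\supp z$ has $m_k=0$, and that the $k$th entry of $g(z)+Bm$ is $-s$. Then $m+s'e_k\in\supp z$ for some $s'\ge s$. This is trivial if $s\le0$. If $s>0$, the Laurent phenomenon with principal coefficients, for the seed obtained by mutating at $k$, shows that $(1+y_k)^s$ divides the non-zero polynomial $\sum_h\lambda_{m+he_k}y_k^h$.

Label the triangle $j\to i\to l\to j$, with $a^2=|b_{ij}b_{ji}|$ and $b^2=|b_{il}b_{li}|$. Then $abc=|b_{ij}b_{jl}b_{li}|$. Start from $0\in\supp w_i$ and apply the fact with $k=i,l,j$ in turn. We obtain $m\in\supp w_i$ with
\[
m_i\ge1,\qquad m_l\ge|b_{li}|m_i,\qquad m_j\ge|b_{jl}|m_l-|b_{ji}|m_i.
\]
The exponent of $x_i$ in the corresponding term is
\[
-1+|b_{il}|m_l-|b_{ij}|m_j\le-1+a^2m_i-\frac{abc-b^2}{|b_{li}|}\,m_l\le-1-\Delta_im_i.
\]
So $\Delta_i>0$ implies $d_i(w_i)>1=r_i(w_i)$.
\end{proof}

\begin{lem}\label{find}
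Let $B$ be connected, mutation-acyclic and of infinite type. Then some seed is an oriented triangle with $\Delta_i\ge0$ for some $i$. If a weight greater than $2$ occurs in the mutation class, we can achieve $\Delta_i>0$.
\end{lem}

\begin{proof}
Starting from an acyclic seed and mutating at sinks and sources, we may assume that the arrows $1\to2$, $2\to3$, $1\to3$ have weights $a,b,c_0$, with $a,b\ge1$ and $c_0\ge0$. The squares of these numbers are integers. Mutation at $2$ gives an oriented triangle with
\[
\Delta_2=(a^2-1)(b^2-1)+abc_0-1.
\]
If $c_0>0$, or if $a,b>1$, then $\Delta_2\ge0$. Equality then holds only for $(a,b,c_0)=(1,1,1)$ or $(\sqrt2,\sqrt2,0)$.

In the remaining case we may assume by symmetry that $c_0=0$ and $a=1$. Then $b^2\ge3$, since $B$ is of infinite type. A further mutation at $3$ gives an oriented triangle with weights $b,b,b^2-1$ and $\Delta_3=b^2(b^2-3)\ge0$. Equality holds only for $b^2=3$.

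The three cases of equality are affine diagrams, whose mutation classes contain no weight greater than $2$.
\end{proof}

\begin{lem}\label{four}
Let $B$ be connected with $n\ge4$, and suppose that it has an arrow of weight $\ge2$ (respectively $>2$). Then some seed has a connected, mutation-acyclic $3\times3$ principal submatrix with an arrow of weight $\ge2$ (respectively $>2$).
\end{lem}

\begin{proof}
Call such arrows heavy, and suppose that the conclusion fails. Then, in every seed, each connected triple of vertices containing a heavy arrow is mutation-cyclic. By Lemma \ref{heavy}, some seed contains a triangle $1\to2\to3\to1$ of heavy arrows. By connectedness a fourth vertex is adjacent to it, say $4$ is adjacent to $1$. Both $\{1,2,4\}$ and $\{1,3,4\}$ must be oriented triangles. The first forces $4\to1$ and the second forces $1\to4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{class} and \ref{exact}(c)]
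The equality of denominator vectors and $f$-vectors at all seeds holds in finite type and in rank two by \cite{G}. For mutation-cyclic matrices of rank three it is Proposition \ref{cyclic}.

For the converse statements, let $z$ be reached by mutations at indices in a subset $J$, and let $i\in J$. The $F$-polynomial of $z$ and the number $g_i(z)$ can be computed from the principal submatrix on $J$. By \eqref{sep} and \eqref{bottom}, so can $d_i(z)$, $f_i(z)$ and $r_i(z)$. It is therefore enough to find a failure for a principal submatrix of some seed.

Suppose that $B$ is not on the list in Theorem \ref{class}. If $n=3$, Lemmas \ref{find} and \ref{delta} give a failure of $d_i=f_i$. If $n\ge4$, then some seed has an arrow of weight at least $2$, by \cite[Theorem 1.8]{FZ2}, and Lemma \ref{four} reduces us to the case $n=3$.

If $B$ is connected and mutation-infinite with $n\ge4$, then some seed has an arrow of weight greater than $2$. Lemmas \ref{four}, \ref{find} and \ref{delta} give a failure of $d_i=r_i$.
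\end{proof}

\section{Examples}

We close with two examples in rank three.

\begin{example}
Take the quiver with arrows $2\to1$ and $1\to3$, and with $s\ge2$ arrows $3\to2$. Let $i=1$. Mutating at $1,2,3$ in turn, with the frozen variables $p$ and $q$, gives
\[
X_1'=\frac{px_2+qx_3}{x_1},\qquad X_2'=\frac{q+X_1'x_3^{s-1}}{x_2},\qquad X_3'=\frac{q^{s-1}X_1'+p(X_2')^{s-1}}{x_3}.
\]
At $p=0$ the last expression becomes $q^s/x_1$, so it is the lift of $w_1$. We read off
\[
r_1(w_1)=1,\qquad d_1(w_1)=s-1,\qquad f_1(w_1)=s.
\]
For $s=2$ this is \cite[Example 7.2]{BMR2}, and Theorem \ref{exact} shows that $d_1=r_1$ on all cluster variables. For $s\ge3$ both inequalities in Theorem \ref{single} are strict.
\end{example}

\begin{example}
Consider
\[
B=\begin{pmatrix}0&-1&1\\2&0&-2\\-2&2&0\end{pmatrix}.
\]
Mutation at $1$ gives an acyclic matrix in which $2$ is a sink and $3$ is a source. So condition (a) of Theorem \ref{main} holds for $i=2$ and $i=3$. It fails for $i=1$, because $\Delta_1=0$. Deleting the index $1$ leaves the Kronecker matrix, which is $g$-dense, so the remaining exponent is given by $d_1=r_1$.

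Doubling the first row produces the Markov quiver, which is mutation-cyclic. There $\Delta_1$ is still $0$, but condition (a) holds for all three indices, by Proposition \ref{cyclic}.
\end{example}

\begin{thebibliography}{BMRRT}

\bibitem[BBH]{BBH} A. Beineke, T. Br\"ustle and L. Hille, \emph{Cluster-cyclic quivers with three vertices and the Markov equation}, Algebr. Represent. Theory 14 (2011), 97--112.

\bibitem[BHIT]{BHIT} T. Br\"ustle, S. Hermes, K. Igusa and G. Todorov, \emph{Semi-invariant pictures and two conjectures on maximal green sequences}, J. Algebra 473 (2017), 80--109.

\bibitem[BM]{BM} A. B. Buan and B. Marsh, \emph{Denominators in cluster algebras of affine type}, arXiv:0805.0439.

\bibitem[BMRRT]{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem[BMR1]{BMR1} A. B. Buan, B. Marsh and I. Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008), 143--177.

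\bibitem[BMR2]{BMR2} A. B. Buan, B. Marsh and I. Reiten, \emph{Denominators of cluster variables}, arXiv:0710.4335.

\bibitem[BMRT]{BMRT} A. B. Buan, B. Marsh, I. Reiten and G. Todorov, \emph{Clusters and seeds in acyclic cluster algebras}, Proc. Amer. Math. Soc. 135 (2007), 3049--3060.

\bibitem[CK]{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 983--1009.

\bibitem[C]{Cao} P. Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[CKQ]{CKQ} P. Cao, B. Keller and F. Qin, \emph{The valuation pairing on an upper cluster algebra}, arXiv:2204.09576.

\bibitem[CL]{CL} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020), 1547--1572.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

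\bibitem[F]{F} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. London Math. Soc. 107 (2023).

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FZ2]{FZ2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[FZ3]{FZ3} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem[FK]{FK} C. Fu and B. Keller, \emph{On cluster algebras with coefficients and 2-Calabi--Yau categories}, Trans. Amer. Math. Soc. 362 (2010), 859--895.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018), 497--608.

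\bibitem[G]{G} Y. Gyoda, \emph{Relation between $f$-vectors and $d$-vectors in cluster algebras of finite type or rank 2}, arXiv:1904.00779.

\bibitem[M]{M} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).

\bibitem[NZ]{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012), 217--226.

\bibitem[PY]{PY} P.-G. Plamondon and T. Yurikusa, \emph{Tame algebras have dense $g$-vector fans}, with an appendix by B. Keller, arXiv:2007.04215.

\bibitem[Q]{Q} F. Qin, \emph{Applications of the freezing operators on cluster algebras}, arXiv:2407.03186.

\bibitem[Y1]{Y1} T. Yurikusa, \emph{Denominator vectors and dimension vectors from triangulated surfaces}, arXiv:2305.08097.

\bibitem[Y2]{Y2} T. Yurikusa, \emph{Acyclic cluster algebras with dense $g$-vector fans}, arXiv:2107.13482.

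\bibitem[Y3]{Y3} T. Yurikusa, \emph{Denseness of $g$-vector cones from weighted orbifolds}, arXiv:2307.02282.

\end{thebibliography}
\end{document}
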